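\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}

\begin{document}

\title{Noncommutative Poisson bialgebras without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Bai and Sheng proved that noncommutative Poisson bialgebras, matched pairs and Manin triples are equivalent when the algebra and its dual are both coherent. We extend the equivalence to arbitrary noncommutative Poisson algebras. The double then satisfies a weakened Leibniz rule, whose failure we compute exactly. The weakening is unavoidable: a certain three-dimensional algebra embeds in no noncommutative Poisson algebra with a nondegenerate form that is invariant even for the anticommutator alone. Every bialgebra of the general kind has a canonical coherent subquotient, and its dual is automatically coherent unless the algebra contains a three-dimensional central ideal of a special type. We also characterize the coboundary bialgebras whose tensor has invariant symmetric part. Those given by the Poisson Yang-Baxter equation always have a coherent dual, but others need not.
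\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the coherence hypothesis in the bialgebra theory of noncommutative Poisson algebras. We build the theory without it, determine what this costs, and find conditions under which the hypothesis follows from the other axioms.

\subsection{Noncommutative Poisson algebras and coherence}

The following algebras appear in the work of Xu \cite{Xu} and of Flato, Gerstenhaber and Voronov \cite{FGV}.

\begin{defi}
A {\bf noncommutative Poisson algebra} is a vector space $P$ with an associative product and a Lie bracket $\{-,-\}$ satisfying the Leibniz rule $\{x,yz\}=\{x,y\}z+y\{x,z\}$. Its {\bf coherence defect} is
\begin{equation}\label{eq:J}
J(x,y,z)=\{x,yz\}+\{y,zx\}+\{z,xy\}.
\end{equation}
Following \cite{LBS}, we call $P$ {\bf coherent} if $J=0$.
\end{defi}

Lie bialgebras \cite{Dr,CP}, antisymmetric infinitesimal bialgebras \cite{Ag,Bai} and commutative Poisson bialgebras \cite{NB} are all described by Manin triples. The main theorem of Liu, Bai and Sheng \cite[Theorem 3.9]{LBS} gives such a description in the noncommutative Poisson setting, provided that both $P$ and $P^*$ are coherent. They also show that the algebras in a Manin triple have to be coherent \cite[Proposition 3.5]{LBS}.

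Later work treats extending structures \cite{ZY}, quasi-triangular structures in the commutative case \cite{LL}, and noncommutative pre-Poisson bialgebras \cite{LS}, where coherence is again assumed. We know of no version of the equivalence for algebras that are not coherent.

\subsection{The bialgebra theory without coherence}

We keep the five compatibility equations of \cite{LBS} unchanged and drop both coherence assumptions. We call the result a weak Poisson bialgebra. Theorem \ref{thm:main} gives, for all noncommutative Poisson algebras, the equivalences
$$
\text{weak Poisson bialgebra}\Longleftrightarrow\text{weak matched pair}\Longleftrightarrow\text{weak Manin triple}.
$$
A weak matched pair uses quasi-representations in place of representations. A weak Manin triple omits one family of instances of the Leibniz rule. The theorem computes the failure of these instances: it is the direct sum of the coherence defects of $P$ and $P^*$. Thus \cite[Theorem 3.9]{LBS} is the case in which both defects vanish.

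One would prefer to keep the full Leibniz rule and to modify the bilinear form or the dual representation instead. We show that this fails. Theorem \ref{thm:nogo} excludes all nondegenerate forms that are invariant for the anticommutator, on extensions of any dimension. Proposition \ref{pro:formula} excludes all nonzero actions on $P^*$ given by a fixed linear formula.

The compatibility equations put strong constraints on the two defects. From these we obtain a canonical subquotient of any weak Poisson bialgebra that is a bialgebra in the sense of \cite{LBS} (Theorem \ref{thm:core}). We also obtain a criterion, in terms of $P$ alone, for the coherence of $P^*$ (Theorem \ref{thm:auto}). For example, the hypothesis on $P^*$ can be deleted from \cite[Theorem 3.9]{LBS} if $P$ is Frobenius or has a center of dimension at most two. Both hypotheses can be deleted if $P$ is semiprime.

\subsection{Outline of the paper}

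In Section \ref{sec:defect}, we study the coherence defect and prove the two impossibility results. In Section \ref{sec:main}, we prove the equivalence theorem. In Section \ref{sec:core}, we construct the coherent subquotient and prove the criterion for coherence. In Section \ref{sec:cob}, we treat coboundary bialgebras over an arbitrary $P$. There we show that the additional condition in \cite[Proposition 4.11]{LBS} always holds, and we give a coboundary bialgebra with $P$ coherent and $P^*$ not coherent.

The ground field $\K$ is algebraically closed of characteristic $0$. Vector spaces are finite dimensional unless stated otherwise, and algebras need not have a unit. Subalgebras and ideals are taken with respect to both operations. We put $[x,y]=xy-yx$, $x\circ y=xy+yx$, $L_xy=xy=R_yx$ and $\ad_xy=\{x,y\}$. The transpose of $f$ is $f^t$, and the flip of tensor factors is $\tau$. On tensors, $f^{(i)}$ denotes $f$ acting in the $i$-th factor, and $\ad_x^\otimes=\sum_i\ad_x^{(i)}$.

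\section{The coherence defect and dual representations}\label{sec:defect}

\begin{defi}[\cite{FGV,YYY}]
A {\bf quasi-representation} $(V;\cL,\cR,\rho)$ of a noncommutative Poisson algebra $P$ consists of a bimodule $(V;\cL,\cR)$ over the associative algebra and a module $(V;\rho)$ over the Lie algebra such that
$$\cL_{\{x,y\}}=[\rho(x),\cL_y],\qquad \cR_{\{x,y\}}=[\rho(x),\cR_y].$$
It is a {\bf representation} if moreover $\rho(xy)=\cL_x\rho(y)+\cR_y\rho(x)$.
\end{defi}

Transposing these equations shows that $(P^*;R^t,L^t,-\ad^t)$ is always a quasi-representation, and that it is a representation exactly when $P$ is coherent \cite[Example 2.6]{LBS}. We call it the {\bf coregular} quasi-representation.

On a space with a product and a bracket, with no compatibility assumed, we define $J$ by \eqref{eq:J} and put
\begin{align*}
\Phi_a(b,c)&=\{a,bc\}-\{a,b\}c-b\{a,c\},\\
\Psi(a,b;c,d)&=\Phi_{ab}(c,d)-\Phi_a(c,d)b-a\Phi_b(c,d).
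\end{align*}
For $\Phi=0$, the next identity is a well-known one, used by Farkas and Letzter \cite{FL}. We need it with its error term.

\begin{lem}
For any associative product and any Lie bracket,
\begin{equation}\label{eq:FL}
[a,c]\{b,d\}-\{a,c\}[b,d]=\Psi(a,b;c,d)+\Psi(c,d;a,b).
\end{equation}
\end{lem}

\begin{proof}
Expand $\{ab,cd\}$, starting once with $cd$ and once with $ab$. The results are
\begin{align*}
&\{a,c\}bd+a\{b,c\}d+c\{a,d\}b+ca\{b,d\}+\Phi_{ab}(c,d)-\Phi_c(a,b)d-c\Phi_d(a,b),\\
&\{a,c\}db+a\{b,c\}d+c\{a,d\}b+ac\{b,d\}-\Phi_{cd}(a,b)+\Phi_a(c,d)b+a\Phi_b(c,d).
\end{align*}
Equating them gives \eqref{eq:FL}.
\end{proof}

For a noncommutative Poisson algebra $P$, write $\partial_{x,y}=J(x,y,-)$. Let $S$ be the span of the values of $J$, and put $I=S+PS$.

\begin{lem}\label{lem:J}
The map $J$ is alternating, and each $\partial_{x,y}$ is a derivation of the product. The space $I$ is an ideal, $I=S+SP$, $I^2=0$, and $P/I$ is coherent.
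\end{lem}

\begin{proof}
The Leibniz rule gives
\begin{equation}\label{eq:J2}
J(x,y,z)=\sum_{\cyc}[\{x,y\},z]=[\{x,y\},z]-\{[x,y],z\},
\end{equation}
the first equality being in \cite[Proposition 2.8]{LBS}. This proves the first two assertions.

The derivation property gives $S+PS=S+SP$, so $I$ is an ideal for the product. Each $\ad_w$ is a derivation of both operations, so it preserves $S$ and $I$. Clearly $P/I$ is coherent. By \eqref{eq:FL} and the Jacobi identity,
$$J(x,y,z)\{v,w\}=\sum_{\cyc}\{\{x,y\},z\}[v,w]=0.$$
Since $S\subset\{P,P\}$, we get $S^2=0$, and so $I^2=(S+PS)(S+SP)=0$.
\end{proof}

\begin{ex}\label{ex:basic}
Let $P$ be a Lie algebra and $\varepsilon$ a nonzero linear form vanishing on $\{P,P\}$. The product $ab=\varepsilon(a)b$ makes $P$ a noncommutative Poisson algebra. (For Poisson structures on quiver algebras, which are closely related, see \cite{YYZ}.) Put $\g=\ker\varepsilon$ and choose $e$ with $\varepsilon(e)=1$. Then
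$$J(e,y,z)=-\{y,z\},\qquad J(y,z,w)=0,\qquad \forall~y,z,w\in\g.$$
So $P$ is coherent if and only if $\g$ is abelian. In particular, there is a non-coherent algebra of dimension $3$. There is none of smaller dimension, because $J$ is alternating.
\end{ex}

\begin{thm}\label{thm:nogo}
Let $P$ be as in Example \ref{ex:basic}, with $\g$ nonabelian. Let $D$ be a noncommutative Poisson algebra, possibly infinite dimensional, containing $P$ as a subalgebra. Then every bilinear form $B$ on $D$ satisfying $B(a\circ b,c)=B(a,b\circ c)$ is degenerate. More precisely, $B(\{\g,\g\},D)=0$.
\end{thm}

\begin{proof}
Let $u=\{y,z\}$ with $y,z\in\g$. Since $[y,z]=0$, \eqref{eq:FL} gives $u[c,d]=0=[c,d]u$ for all $c,d\in D$. Also $e^2=e$ and $e\circ u=u$. For $m\in D$, put
$$m'=[e,[e,m]]=2\,e\circ m-e\circ(e\circ m).$$
We have $B(u,e\circ n)=B(u\circ e,n)=B(u,n)$ for every $n\in D$. Hence
\[B(u,m)=B(u,m')=B(e\circ u,m')=B(e,u\circ m')=0.\qedhere\]
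\end{proof}

A symmetric form with $B(ab,c)=B(a,bc)$ satisfies the hypothesis of the theorem. So a general theory with the full Leibniz rule cannot be obtained by changing the invariance condition for the bracket, or by enlarging the double.

Other choices of dual representation lead to other bialgebra theories for Lie algebras; see \cite{LBG}. Here no such choice is available.

\begin{pro}\label{pro:formula}
Let $a_i,b_i,c_i$ $(i=1,2,3)$ be scalars such that
\begin{gather*}
\cL=(a_1L+a_2R+a_3\ad)^t,\qquad \cR=(b_1L+b_2R+b_3\ad)^t,\\
\rho=(c_1L+c_2R+c_3\ad)^t
\end{gather*}
define a representation on $P^*$ for every noncommutative Poisson algebra $P$. Then all nine scalars are zero.
\end{pro}

\begin{proof}
For $\mathfrak{sl}_2$ with the zero product we have $\cL_x^2=\cR_x^2=0$, so $a_3=b_3=0$.

Let $E$ be the free associative algebra on $x,y,z$ modulo the words of length $\ge4$. First give $E$ the zero bracket, transpose the module axioms, and apply them to $z$.
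\begin{itemize}
\item The equation $[\rho(x),\rho(y)]=0$ gives $c_1^2[x,y]z=c_2^2z[x,y]$, so $c_1=c_2=0$.
\item The coefficient of $xyz$ in $\cL_{xy}=\cL_x\cL_y$ gives $a_1=0$.
\item The coefficient of $zxy$ in $\cR_{xy}=\cR_y\cR_x$ gives $b_2=0$.
\end{itemize}

Now give $E$ the commutator bracket. If $c_3=0$, then $\cL_{[x,y]}=\cR_{[x,y]}=0$, so $a_2=b_1=0$ as required. If $c_3\ne0$, the condition $\rho(xy)=\cL_x\rho(y)+\cR_y\rho(x)$ says that
$$\{xy,z\}=a_2\{y,zx\}+b_1\{x,yz\}$$
in every $P$. In $E$ this forces $a_2=b_1=1$. Then every $P$ is coherent, contrary to Example \ref{ex:basic}.
\end{proof}

\begin{rmk}
We do not know whether every noncommutative Poisson algebra embeds in one with a nondegenerate form invariant for the bracket alone. By Proposition \ref{pro:formula}, no semi-direct product $P\ltimes P^*$ given by a fixed linear formula provides such an embedding through the natural pairing.
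\end{rmk}

\section{Weak matched pairs, weak Manin triples and weak Poisson bialgebras}\label{sec:main}

Let $P_1$ and $P_2$ be noncommutative Poisson algebras. Let $(P_2;\cL,\cR,\rho)$ be a quasi-representation of $P_1$, and $(P_1;\tilde\cL,\tilde\cR,\varrho)$ one of $P_2$. Extend the operations to $P_1\oplus P_2$ by
\begin{equation}\label{eq:sum}
x\alpha=\cL_x\alpha+\tilde\cR_\alpha x,\quad \alpha x=\cR_x\alpha+\tilde\cL_\alpha x,\quad \{x,\alpha\}=-\{\alpha,x\}=\rho(x)\alpha-\varrho(\alpha)x
\end{equation}
for $x\in P_1$ and $\alpha\in P_2$.

\begin{defi}
These data form a {\bf weak matched pair} if they are a matched pair of associative algebras and of Lie algebras (that is, the extended product is associative and the extended bracket is a Lie bracket), and if
\begin{align}
\rho(x)(\alpha\beta)&=(\rho(x)\alpha)\beta+\alpha(\rho(x)\beta)-\cL_{\varrho(\alpha)x}\beta-\cR_{\varrho(\beta)x}\alpha,\tag{M1}\\
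\cL_x\{\alpha,\beta\}&=\{\alpha,\cL_x\beta\}-\rho(\tilde\cR_\beta x)\alpha-\cL_{\varrho(\alpha)x}\beta+(\rho(x)\alpha)\beta,\tag{M2}\\
\cR_x\{\alpha,\beta\}&=\{\alpha,\cR_x\beta\}-\rho(\tilde\cL_\beta x)\alpha-\cR_{\varrho(\alpha)x}\beta+\beta(\rho(x)\alpha)\tag{M3}
\end{align}
hold for all $x\in P_1$ and $\alpha,\beta\in P_2$, together with their mirror images under the exchange of $P_1$ and $P_2$. They form a {\bf matched pair} if, in addition, both quasi-representations are representations.
\end{defi}

Equation (M3) is not listed in \cite[Definition 3.1]{LBS}. For the coregular actions it is equivalent to (M2), as the proof below shows.

\begin{defi}\label{def:manin}
A {\bf weak Manin triple} $((D,B),P_1,P_2)$ is a space $D$ with an associative product, a Lie bracket and a nondegenerate symmetric bilinear form $B$ such that
\begin{enumerate}[\rm(a)]
\item $B(ab,c)=B(a,bc)$ and $B(\{a,b\},c)=B(a,\{b,c\})$ for all $a,b,c\in D$;
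\item $D=P_1\oplus P_2$, where $P_1$ and $P_2$ are isotropic subalgebras;
\item $\Phi_a(b,c)=0$ whenever $a,b,c\in P_1\cup P_2$ and $a$ lies in the same summand as $b$ or as $c$.
\end{enumerate}
It is a {\bf Manin triple} if $\Phi=0$ identically.
\end{defi}

The idea of the partial Leibniz rule (c) is due to the authors of \cite{LBS}. It occurs in a commented-out, unused definition in the \TeX\ source of their arXiv version.

For linear maps $\Delta:P\to P\otimes P$ and $\delta:P\to\wedge^2P\subset P\otimes P$, define operations on $P^*$ by
$$\langle\alpha\beta,x\rangle=\langle\alpha\otimes\beta,\Delta(x)\rangle,\qquad \langle\{\alpha,\beta\},x\rangle=\langle\alpha\otimes\beta,\delta(x)\rangle.$$

\begin{defi}
The triple $(P,\Delta,\delta)$ is a {\bf weak Poisson bialgebra} if $P$ and $P^*$ are noncommutative Poisson algebras and, for all $x,y\in P$,
\begin{align}
\Delta(xy)&=(1\otimes L_x)\Delta(y)+(R_y\otimes1)\Delta(x),\tag{B1}\\
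\Delta(\{x,y\})&=\ad_x^\otimes\Delta(y)-(1\otimes L_y-R_y\otimes1)\delta(x),\tag{B2}\\
\delta(\{x,y\})&=\ad_x^\otimes\delta(y)-\ad_y^\otimes\delta(x),\tag{B3}\\
0&=(L_y\otimes1-1\otimes R_y)\Delta(x)+\tau(L_x\otimes1-1\otimes R_x)\Delta(y),\tag{B4}\\
\delta(xy)&=(L_x\otimes1)\delta(y)+(R_y\otimes1)\delta(x)\tag{B5}\\
&\qquad+(1\otimes\ad_x)\Delta(y)+(1\otimes\ad_y)\tau\Delta(x).\notag
\end{align}
\end{defi}

In the terminology of \cite[Definition 3.6]{LBS}, this is a {\bf noncommutative pseudo-Poisson bialgebra} when $P$ is coherent, and a {\bf noncommutative Poisson bialgebra} when both $P$ and $P^*$ are coherent.

From now on, $x,y,z$ lie in $P$ and $\alpha,\beta,\gamma$ lie in $P^*$. We write $J_*$, $S_*$, $I_*$ and $\partial_{\alpha,\beta}$ for the objects attached to $P^*$. The {\bf double} is $D=P\oplus P^*$, with the form $B(x+\alpha,y+\beta)=\langle\alpha,y\rangle+\langle\beta,x\rangle$ and the operations \eqref{eq:sum} for the two coregular actions:
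\begin{equation}\label{eq:double}
x\alpha=R_x^t\alpha+L_\alpha^tx,\qquad \alpha x=L_x^t\alpha+R_\alpha^tx,\qquad \{x,\alpha\}=-\ad_x^t\alpha+\ad_\alpha^tx.
\end{equation}
These are the only extensions of the given operations for which $B$ is invariant. Hence every weak Manin triple has this form, once $P_2$ is identified with $P_1^*$.

\begin{thm}\label{thm:main}
Let $P$ be any noncommutative Poisson algebra, and let $\Delta,\delta$ define any noncommutative Poisson algebra structure on $P^*$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $(P,\Delta,\delta)$ is a weak Poisson bialgebra;
\item $P$ and $P^*$, with the coregular actions, form a weak matched pair;
\item $((D,B),P,P^*)$ is a weak Manin triple.
\end{enumerate}
When they hold, we have
\begin{align}
J_D(x+\alpha,y+\beta,z+\gamma)&=J(x,y,z)+J_*(\alpha,\beta,\gamma),\label{eq:JD}\\
\Phi_{x+\alpha}(y+\beta,z+\gamma)&=-\partial_{y,z}^t\alpha-\partial_{\beta,\gamma}^tx.\label{eq:PhiD}
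\end{align}
In particular, every $\ad_a$ is a derivation of $(D,\circ)$. The triple is a Manin triple if and only if the pair is a matched pair, if and only if $P$ and $P^*$ are coherent.
\end{thm}

\begin{proof}
It is known that the product of $D$ is associative if and only if (B1) and (B4) hold \cite{Bai}, and that the bracket of $D$ is a Lie bracket if and only if (B3) holds \cite{Dr,CP}. Each of (i)--(iii) includes these conditions, so we assume them.

Put $F_a(b,c,d)=B(\Phi_a(b,c),d)$. The invariance of $B$ alone gives
\begin{equation}\label{eq:F}
\begin{split}
F_a(b,c,d)&=-B(\{a,b\},cd)-B(\{a,c\},db)-B(\{a,d\},bc)\\
&=-B(a,J_D(b,c,d)).
\end{split}
\end{equation}
Thus $F_a$ is invariant under cyclic permutations. We show that each of (i)--(iii) is equivalent to the condition
\begin{equation}\label{eq:star}
F_a(b,c,d)=0\quad\text{whenever $b,c,d\in P\cup P^*$ are not all in one summand.}
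\end{equation}

Consider (i). The Leibniz rules of $P$ and $P^*$ say that $F_x(y,z,\alpha)=0$ and $F_\alpha(\beta,\gamma,x)=0$. Up to cyclic permutation, the remaining cases of \eqref{eq:star} are $F_x(y,\alpha,\beta)$ and $F_\alpha(\beta,x,y)$. By \eqref{eq:double},
\begin{align*}
B(\{x,\alpha\},\beta y)&=\langle\alpha\otimes\beta,\ (1\otimes L_y)\delta(x)-(\ad_x\otimes1)\Delta(y)\rangle,\\
B(\{x,\beta\},y\alpha)&=-\langle\alpha\otimes\beta,\ (R_y\otimes1)\delta(x)+(1\otimes\ad_x)\Delta(y)\rangle.
\end{align*}
Substitute these expressions in
\begin{align*}
F_x(y,\alpha,\beta)&=-B(\{x,y\},\alpha\beta)-B(\{x,\alpha\},\beta y)-B(\{x,\beta\},y\alpha),\\
F_\alpha(\beta,x,y)&=-B(\{\alpha,\beta\},xy)+B(\{x,\alpha\},y\beta)+B(\{y,\alpha\},\beta x).
\end{align*}
The first becomes the right side of (B2) minus its left side, paired with $\alpha\otimes\beta$. The second becomes the left side of (B5) minus its right side, paired with $\beta\otimes\alpha$. So (i) is equivalent to \eqref{eq:star}.

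Consider (iii). Since the Leibniz rule holds in each summand, Definition \ref{def:manin}(c) says that $\Phi_a(b,c)=0$ whenever $b$ and $c$ lie in different summands. By cyclic invariance, this is \eqref{eq:star}.

Consider (ii). Equations (M1), (M2) and (M3) say that the $P^*$-components of $\Phi_x(\alpha,\beta)$, $\Phi_\alpha(x,\beta)$ and $\Phi_\alpha(\beta,x)$ vanish. They therefore read
$$F_x(\alpha,\beta,y)=0,\qquad F_\alpha(x,\beta,y)=0,\qquad F_\alpha(\beta,x,y)=0.$$
These are the two remaining cases of \eqref{eq:star} found above, and the same is true of their mirror images. So (ii) is equivalent to \eqref{eq:star}.

Finally, \eqref{eq:F} and \eqref{eq:star} give \eqref{eq:JD}, and then \eqref{eq:F} gives \eqref{eq:PhiD}. By Lemma \ref{lem:J}, $\Phi_a(b,c)$ is skew-symmetric in $b,c$, which means that $\ad_a$ is a derivation of $\circ$. By \eqref{eq:PhiD}, $\Phi=0$ if and only if $J=0$ and $J_*=0$. This is also the condition for both coregular quasi-representations to be representations.
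\end{proof}

Condition (iii) is symmetric in $P$ and $P^*$. So the dual of a weak Poisson bialgebra is again one, with the same double.

\section{The coherent core and automatic coherence}\label{sec:core}

Throughout this section, $(P,\Delta,\delta)$ is a weak Poisson bialgebra with double $D$.

\begin{pro}\label{pro:rigid}
The following identities hold, as do those obtained by exchanging $P$ and $P^*$:
\begin{enumerate}[\rm(i)]
\item $J(y,z,\ad_\beta^tx)=0$ and $\delta(J(x,y,z))=0$;
\item $J(y,z,R_\beta^tx)=J(x,y,L_\beta^tz)$;
\item $\Delta\,\partial_{x,y}=(\partial_{x,y}\otimes1+1\otimes\partial_{x,y})\Delta$;
\item $J(x,y,z)\{\alpha,\beta\}=0$ in $D$.
\end{enumerate}
\end{pro}

\begin{proof}
By \eqref{eq:F} and \eqref{eq:JD}, $F_\alpha$ is the pull-back of $-\langle\alpha,J\rangle$ along the projection $D\to P$. Likewise, $F_x$ is the pull-back of $-\langle J_*,x\rangle$ along $D\to P^*$.

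(i) The Lie algebra $D$ acts on trilinear forms on $D$. By \eqref{eq:F}, $F_a=a\cdot\mu$, where $\mu(b,c,d)=B(bc,d)$. Hence
$$F_{\{a,b\}}=a\cdot F_b-b\cdot F_a.$$
Take $(a,b)=(x,\alpha)$ and evaluate on $(y,z,\beta)$. The left side vanishes by \eqref{eq:star}. Every term of $(\alpha\cdot F_x)(y,z,\beta)$ has an argument in $P$ and so vanishes. What remains is
$$0=(x\cdot F_\alpha)(y,z,\beta)=-F_\alpha(y,z,\{x,\beta\})=\langle\alpha,J(y,z,\ad_\beta^tx)\rangle.$$
Next take $(a,b)=(\alpha,\beta)$ and evaluate on $(x,y,z)$. The right side vanishes by the identity just proved, and the left side is $-\langle\{\alpha,\beta\},J(x,y,z)\rangle$.

(ii) Up to sign, $\Phi_\alpha$ is the Hochschild coboundary of $\ad_\alpha$. Therefore
$$x\Phi_\alpha(y,z)-\Phi_\alpha(xy,z)+\Phi_\alpha(x,yz)-\Phi_\alpha(x,y)z=0.$$
Pair this with $\beta$. The two middle terms lie in $P^*$ and contribute nothing. So $F_\alpha(y,z,\beta x)=F_\alpha(x,y,z\beta)$, which is (ii).

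(iii) and (iv). By \eqref{eq:PhiD}, $\Psi(a,b;c,d)=0$ if $c$ and $d$ lie in different summands. Taking $(a,b,c,d)=(x,\alpha,y,\beta)$ and $(x,\beta,\alpha,y)$ in \eqref{eq:FL} therefore gives
$$[x,y]\{\alpha,\beta\}=\{x,y\}[\alpha,\beta],\qquad [x,\alpha]\{\beta,y\}=\{x,\alpha\}[\beta,y].$$
The first equality, \eqref{eq:J2} and the Jacobi identity give (iv).

The second equality says that the left side of \eqref{eq:FL} vanishes for $(a,b,c,d)=(\alpha,\beta,x,y)$. Thus $\Psi(\alpha,\beta;x,y)+\Psi(x,y;\alpha,\beta)=0$. By \eqref{eq:PhiD}, the first term lies in $P^*$ and the second in $P$, so both vanish. The vanishing of the first says that $\partial_{x,y}^t$ is a derivation of the product of $P^*$. This is (iii).
\end{proof}

\begin{thm}\label{thm:core}
Let $Q=I_*^\perp\subset P$. Then $I$ is an ideal and a coideal of $P$, $Q$ is a subalgebra and a subcoalgebra of $P$, and $I\subset Q$. The subquotient $Q/I$ is a noncommutative Poisson bialgebra, with dual $I^\perp/I_*$. In particular, its double is a Manin triple.
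\end{thm}

\begin{proof}
Proposition \ref{pro:rigid} gives $\Delta(S)\subset S\otimes P+P\otimes S$ and $\delta(S)=0$. Taking $y\in S$ in (B1) and (B5), we see that $\Delta$ and $\delta$ map $I=S+PS$ into $I\otimes P+P\otimes I$. So $I$ is a coideal. By symmetry, $I_*$ is an ideal and a coideal of $P^*$. Dually, $Q$ is a subcoalgebra and a subalgebra of $P$.

Since $S_*\subset\{P^*,P^*\}$, parts (i) and (iv) of Proposition \ref{pro:rigid} give $B(S,S_*)=0$ and $SS_*=0$. For $s\in S$ and $\sigma\in S_*$, it follows that
$$B(xs,\sigma)=B(x,s\sigma),\qquad B(s,\sigma\alpha)=B(s\sigma,\alpha),\qquad B(xs,\sigma\alpha)=B(x,s\sigma\alpha)$$
all vanish. As $I=S+PS$ and $I_*=S_*+S_*P^*$, this proves $I\subset Q$.

Now $I$ is an ideal and a coideal of $Q$, so (B1)--(B5) pass to $Q/I$. The algebra $Q/I$ is a subalgebra of $P/I$, and its dual $I^\perp/I_*$ is a subalgebra of $P^*/I_*$. Both are coherent by Lemma \ref{lem:J}.
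\end{proof}

We call $Q/I$ the {\bf coherent core} of $P$. A homomorphism from a noncommutative Poisson bialgebra to $P$ has image in $Q$, because its transpose kills $I_*$. A homomorphism from $P$ to such a bialgebra kills $I$. So every composite of two such maps factors through the core.

Call a subspace $N\subset P$ {\bf scalar} if $\{P,N\}=0$ and there is a linear form $\chi$ on $P$ with $xn=nx=\chi(x)n$ for all $x\in P$ and $n\in N$. Define $j:P\to P^{\otimes3}$ by
$$\langle\alpha\otimes\beta\otimes\gamma,j(x)\rangle=\langle J_*(\alpha,\beta,\gamma),x\rangle.$$

\begin{thm}\label{thm:auto}
If $P^*$ is not coherent, then $P\neq\{P,P\}$ and $P$ has a scalar subspace of dimension $3$.
\end{thm}

\begin{proof}
By hypothesis $j\ne0$. Exchanging $P$ and $P^*$ in Proposition \ref{pro:rigid}(i) and (ii) gives
$$j(\{P,P\})=0,\qquad \ad_x^{(3)}j(y)=0,\qquad R_x^{(1)}j(y)=L_x^{(3)}j(y).$$
The first equality shows that $P\ne\{P,P\}$.

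Let $W$ be the space of alternating tensors $t\in P^{\otimes3}$ such that $\ad_x^{(i)}t=0$ and $R_x^{(i)}t=L_x^{(k)}t$ for all $x$ and all $i\ne k$. Since $j(y)$ is alternating, $j(P)\subset W$, so $W\neq0$. For $t\in W$, the six tensors $L_x^{(i)}t$ and $R_x^{(i)}t$ coincide. Denote their common value by $x\cdot t$. It equals $\frac13\sum_iL_x^{(i)}t$, so it is alternating.

Operators acting in different factors commute. Hence, for $k\ne i$,
$$\ad_y^{(i)}(x\cdot t)=0,\qquad L_y^{(i)}(x\cdot t)=R_y^{(i)}(x\cdot t)=L_x^{(k)}(y\cdot t).$$
Any two values of $k$ both differ from some $i$. So the last expression does not depend on $k$, and therefore not on $i$. Thus $x\cdot t\in W$ and $y\cdot(x\cdot t)=x\cdot(y\cdot t)$.

These commuting operators on $W$ have a common eigenvector $t$, say $x\cdot t=\chi(x)t$. The contractions of $t$ in its last two factors span a scalar subspace. It has dimension at least $3$, because $t$ is nonzero and alternating.
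\end{proof}

\begin{cor}\label{cor:auto}
The algebra $P^*$ is coherent in each of the following cases:
\begin{enumerate}[\rm(a)]
\item the intersection of the associative center and the Lie center of $P$ has dimension at most $2$;
\item $P=\{P,P\}$;
\item the associative algebra $P$ is unital and Frobenius;
\item the associative algebra $P$ is semiprime.
\end{enumerate}
In case {\rm(d)}, $P$ is coherent as well.
\end{cor}

\begin{proof}
Cases (a) and (b) are immediate. In case (c), $P\cong P^*$ as left modules. An element of $P^*$ on which $P$ acts by $\chi$ satisfies $\alpha(x)=\chi(x)\alpha(1)$, so scalar subspaces have dimension at most $1$.

For (d), let $N$ be scalar of dimension $3$. Then $\chi(n)n'=nn'=\chi(n')n$ on $N$, which forces $\chi(N)=0$. So $N$ is a nonzero ideal of square zero, which is impossible. For the same reason $I=0$, by Lemma \ref{lem:J}.
\end{proof}

\begin{rmk}
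The number $3$ in Theorem \ref{thm:auto}, and hence the bound in (a), is optimal. Let $P$ be three-dimensional with zero operations, and let $P^*$ be a non-coherent algebra from Example \ref{ex:basic}. Then (B1)--(B5) hold trivially.
\end{rmk}

\section{Coboundary weak Poisson bialgebras}\label{sec:cob}

Let $P$ be any noncommutative Poisson algebra, and put
$$K=\{z\in P\mid J(P,P,z)=0\}.$$
For $r\in P\otimes P$, set
$$\Delta_r(x)=(1\otimes L_x-R_x\otimes1)r,\qquad \delta_r(x)=\ad_x^\otimes r.$$
We call $r$ {\bf invariant} if both maps vanish. We regard $r$ as a map $P^*\to P$ by $\langle\beta,r\alpha\rangle=\langle\alpha\otimes\beta,r\rangle$, and write $r'=\tau(r)$.

The tensors $\bA(r)=r_{12}r_{13}+r_{13}r_{23}-r_{23}r_{12}$ and $\bC(r)=\{r_{12},r_{13}\}+\{r_{12},r_{23}\}+\{r_{13},r_{23}\}$ are the trilinear forms
\begin{equation}\label{eq:AC}
(\alpha,\beta,\gamma)\longmapsto\langle\gamma,r\alpha*r\beta\rangle+\langle\alpha,r'\beta*r'\gamma\rangle-\langle\beta,r'\gamma*r\alpha\rangle,
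\end{equation}
where $*$ is the product and the bracket, respectively. The {\bf Poisson Yang-Baxter equation} of \cite{LBS} is $\bA(r)=\bC(r)=0$.

For coherent $P$, the first assertion of the next theorem is contained in \cite[Theorem 4.2]{LBS}.

\begin{thm}\label{thm:cob}
Let $r\in P\otimes P$ have invariant symmetric part. Then $(P,\Delta_r,\delta_r)$ is a weak Poisson bialgebra if and only if $r\in K\otimes K$ and, for all $x\in P$,
\begin{align}
(L_x^{(3)}-R_x^{(1)})\bA(r)&=0,\tag{C1}\\
\ad_x^\otimes\bC(r)&=0,\tag{C2}\\
\ad_x^{(1)}\bA(r)+(L_x^{(3)}-R_x^{(2)})\bC(r)&=0.\tag{C3}
\end{align}
In that case $j(x)=\ad_x^\otimes\bA(r)$. Hence $P^*$ is coherent if and only if $\ad_x^\otimes\bA(r)=0$ for all $x$.
\end{thm}

\begin{proof}
Write $r=\fa+\fs$ with $\fa$ skew-symmetric and $\fs$ symmetric. We first show that $\fs$ plays no role. Its invariance means that
$$\fs R_x^t\alpha=x(\fs\alpha),\qquad \fs L_x^t\alpha=(\fs\alpha)x,\qquad \fs\,\ad_x^t\alpha=\{\fs\alpha,x\}.$$
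So $U=\fs(P^*)$ is an ideal. It carries the nondegenerate symmetric form $\fb(\fs\alpha,v)=\langle\alpha,v\rangle$, which satisfies
$$\fb(ux,v)=\fb(u,xv),\qquad \fb(\{x,u\},v)=-\fb(u,\{x,v\}).$$
For $u,v\in U$, we obtain
$$\fb(J(x,y,u),v)=\fb\big(u,\{xy,v\}-\{x,v\}y-x\{y,v\}\big)=0.$$
Thus $U\subset K$ and $\fs\in K\otimes K$.

Put $u=\fs\alpha$, $v=\fs\beta$ and $w=\fs\gamma$. In \eqref{eq:AC}, the terms involving both $\fa$ and $\fs$ are
\begin{multline*}
\big(\fb(w,\fa\alpha*v)-\fb(v,w*\fa\alpha)\big)+\big(\fb(w,u*\fa\beta)-\fb(u,\fa\beta*w)\big)\\
+\big(\fb(v,\fa\gamma*u)-\fb(u,v*\fa\gamma)\big),
\end{multline*}
and each of the three differences is zero. Hence $\bA(r)=\bA(\fa)+\bA(\fs)$ and $\bC(r)=\bC(\fa)+\bC(\fs)$, where
$$\bA(\fs)(\alpha,\beta,\gamma)=\fb(uv,w),\qquad \bC(\fs)(\alpha,\beta,\gamma)=\fb(\{u,v\},w).$$
Both tensors are killed by $\ad_x^\otimes$. For $\fs$, the left sides of (C1) and (C3) are
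$$\fb(uv,wx)-\fb(xuv,w)\qquad\text{and}\qquad \fb\big(\{u,x\}v+x\{u,v\}-\{u,xv\},w\big),$$
and both vanish. Since $\Delta_r=\Delta_\fa$ and $\delta_r=\delta_\fa$, we may assume that $r$ is skew-symmetric.

For skew-symmetric $r$, it is known that (B1), (B3) and (B4) hold, that $P^*$ is associative if and only if (C1) holds, and that $P^*$ is a Lie algebra if and only if (C2) holds \cite{Ag,Bai,CP}. Equation (B2) follows from $[\ad_x,L_y]=L_{\{x,y\}}$ and $[\ad_x,R_y]=R_{\{x,y\}}$. Since $\tau\Delta_r(x)=(1\otimes R_x-L_x\otimes1)r$, the left side of (B5) minus its right side is
\begin{multline*}
\big((\ad_{xy}-L_x\ad_y-R_y\ad_x)\otimes1+1\otimes(\ad_{xy}-\ad_xL_y-\ad_yR_x)\big)r\\
=-(1\otimes\partial_{x,y})r.
\end{multline*}
So (B5) is equivalent to $r\in K\otimes K$, which we now assume.

It remains to compute the Leibniz defect and the coherence defect of $P^*$. We use \eqref{eq:F}, which needs only the invariance of $B$, and Drinfeld's device of twisting the complement of $P$ in $D$. The elements $\hat\alpha=\alpha-r\alpha$ form an isotropic complement of $P$. For either operation $*$, we have
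$$\langle\alpha*\beta,x\rangle=\langle\beta,x*r\alpha\rangle+\langle\alpha,r\beta*x\rangle.$$
Expanding the hats, we find $B(x,\hat\alpha*\hat\beta)=0$ and
$$B(\hat\alpha*\hat\beta,\hat\gamma)=\sum_\cyc\big(\langle\gamma,r\alpha*r\beta\rangle-\langle\beta*\gamma,r\alpha\rangle\big)=-\sum_\cyc\langle\gamma,r\alpha*r\beta\rangle.$$
The last expression is $-\bA(r)$ or $-\bC(r)$, evaluated at $(\alpha,\beta,\gamma)$. By invariance of $B$, it follows that
$$\hat\alpha*\hat\beta\in P,\quad x\hat\alpha=\widehat{R_x^t\alpha},\quad \hat\alpha x=\widehat{L_x^t\alpha},\quad \{\hat\alpha,x\}=\widehat{\ad_x^t\alpha}.$$

Thus $D$ is $\mathbb Z/2$-graded, with $P$ even and the hatted elements odd, and $B$ pairs even with odd. Consequently $F_a(b,c,d)$ vanishes on homogeneous elements if an even number of $a,b,c,d$ are hatted. If exactly one is hatted, we have $F_x(y,z,\hat\alpha)=0$ and $F_{\hat\alpha}(x,y,z)=-\langle\alpha,J(x,y,z)\rangle$.

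Now substitute $\alpha=\hat\alpha+r\alpha$, and likewise for $\beta$ and $\gamma$. Using $r(P^*)\subset K$ and \eqref{eq:F}, we get
\begin{align*}
F_\alpha(\beta,\gamma,x)&=F_{\hat\alpha}(\hat\beta,\hat\gamma,x)\\
&=\bC(r)(\alpha,\beta,L_x^t\gamma)-\bC(r)(\alpha,R_x^t\beta,\gamma)+\bA(r)(\ad_x^t\alpha,\beta,\gamma),\\
F_x(\alpha,\beta,\gamma)&=F_x(\hat\alpha,\hat\beta,\hat\gamma)=-\sum_\cyc\bA(r)(\ad_x^t\alpha,\beta,\gamma).
\end{align*}
By the first formula, the Leibniz rule in $P^*$ is equivalent to (C3). The second gives $j(x)=\ad_x^\otimes\bA(r)$, because $\bA(r)$ is cyclically invariant.
\end{proof}

\begin{cor}
Let $r$ be a solution of the Poisson Yang-Baxter equation with invariant symmetric part. Then $(P,\Delta_r,\delta_r)$ is a weak Poisson bialgebra if and only if $r\in K\otimes K$, and in that case $P^*$ is coherent. If $P$ is coherent, then $(P,\Delta_r,\delta_r)$ is always a noncommutative Poisson bialgebra.
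\end{cor}

The last assertion is \cite[Theorem 4.4]{LBS} when $r$ is skew-symmetric. For general $r$, it was obtained in \cite[Proposition 4.11]{LBS} under an additional condition on the symmetric part. That condition is therefore always satisfied.

\begin{ex}
In Example \ref{ex:basic}, take $\g=\mathfrak h\oplus\K c_1\oplus\K c_2$, with $\mathfrak h$ nonabelian and $c_1,c_2$ central in $\g$. Let $\{e,\mathfrak h\}=0$ and $\{e,c_i\}=c_i$. Then $r=c_1\otimes c_2-c_2\otimes c_1$ lies in $K\otimes K$ and solves the Poisson Yang-Baxter equation. We obtain a weak Poisson bialgebra on a non-coherent algebra, with $\Delta_r(e)=r$ and $\delta_r(e)=2r$.
\end{ex}

Without the Yang-Baxter equation, the dual of a coboundary bialgebra need not be coherent, even if $P$ is coherent and $r$ is skew-symmetric. In the following example, $\wedge$ denotes the alternating sum and $\cyc$ the sum over cyclic permutations of the factors.

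\begin{ex}
Let $P$ have the basis $v,u,u',w_1,w_1',w_2,w_2',p,q,z_1,z_2,z_3$. Its nonzero products and brackets, up to skew-symmetry of the bracket, are
\begin{gather*}
vu=z_3,\qquad qw_1'=-z_2,\qquad qw_2'=z_1,\\
\{v,w_1\}=z_1,\qquad \{v,w_2\}=z_2,\qquad \{u',p\}=z_2.
\end{gather*}
Every composite of two operations vanishes, so $P$ is a coherent noncommutative Poisson algebra. For
$$r=u'\wedge u+w_1'\wedge w_1+w_2'\wedge w_2+p\wedge z_1+q\wedge z_3,$$
formula \eqref{eq:AC} gives
$$\bA(r)=\cyc(w_2\otimes z_1\otimes z_3-w_1\otimes z_2\otimes z_3),\qquad \bC(r)=u\wedge z_1\wedge z_2.$$
Conditions (C1) and (C2) hold, since $w_i$ and $z_k$ occur in no nonzero product, and $u$ and $z_k$ are central for the bracket. In (C3), all terms vanish when $x$ is a basis element other than $v$. For $x=v$, we have $R_v=0$ and
$$\ad_v^{(1)}\bA(r)=-(z_1\wedge z_2)\otimes z_3=-L_v^{(3)}\bC(r).$$
So $(P,\Delta_r,\delta_r)$ is a coboundary noncommutative pseudo-Poisson bialgebra. However,
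$$j(v)=\ad_v^\otimes\bA(r)=-z_1\wedge z_2\wedge z_3\ne0,$$
so it is not a noncommutative Poisson bialgebra.
\end{ex}

\end{document}
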